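\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\DeclareMathOperator{\res}{\mathbf{res}}
\DeclareMathOperator{\per}{\mathbf{per}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A length--area proof that the residual map is a stratified fibration}
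\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residual map, Meromorphic differentials, Resonance arrangement,
Teichm\"uller metric, Length--area method}

\begin{document}

\begin{abstract}
Chen, Mullane, Salter and Tahar proved that, on every stratum of meromorphic
one-forms, the map recording the residues is a locally trivial fibration over
each open flat of the resonance arrangement. Their proof in arbitrary genus
uses a blowup of the multi-scale compactification and Thom's first isotopy
lemma. We give a short proof that uses no compactification. A length--area
inequality shows that any variation of the residues is realized by a
deformation whose Teichm\"uller norm is at most the largest relative variation
of a partial sum of residues. Completeness of the Teichm\"uller metric then
lets us integrate these deformations. The proof covers all genera and
signatures, and the trivializations it produces are smooth.
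\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=(a_1,\dots,a_n,-b_1,\dots,-b_p)$ be a tuple of integers with sum
$2g-2$, where $a_i\ge 0$, $b_j\ge 1$ and $p\ge 2$. The stratum $\calH(\mu)$
is the complex orbifold of pairs $(X,\omega)$, where $X$ is a compact Riemann
surface of genus $g$ with distinct labeled points
$z_1,\dots,z_n,w_1,\dots,w_p$, and $\omega$ is a meromorphic one-form with
divisor $\sum a_iz_i-\sum b_jw_j$. Taking residues at $w_1,\dots,w_p$ gives
the \emph{residual map}
\[
\res\colon\calH(\mu)\to
\calR_p=\{\lambda\in\C^p\mid\lambda_1+\dots+\lambda_p=0\}.
\]
Its fibers are the \emph{isoresidual fibers}. (With fewer than two poles
there are no nonzero residues, and nothing to study.)

\subsection{The stratified fibration}

For $I\subset[p]=\{1,\dots,p\}$ and $\lambda\in\calR_p$, put
$\lambda_I=\sum_{j\in I}\lambda_j$.

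\begin{defn}\label{defn:flat}
The hyperplanes $\{\lambda_I=0\}$, for $\emptyset\ne I\subsetneq[p]$, form
the \emph{resonance arrangement} in $\calR_p$. Its \emph{open flats} are the
classes of the equivalence relation ``lying on exactly the same hyperplanes''.
\end{defn}

Our purpose is to give a simpler proof of the following result, which is the
main theorem of Chen, Mullane, Salter and Tahar \cite[Theorem~1.3]{CMST}.

\begin{thm}\label{thm:MAIN}
For every $\mu$ and every open flat $B\subset\calR_p$, the map
$\res\colon\res^{-1}(B)\to B$ is a locally trivial fibration, possibly with
empty fiber. The local trivializations can be taken to be diffeomorphisms of
orbifolds.
\end{thm}

The statement in \cite{CMST} is topological. Smoothness comes at no extra
cost in our approach.

\subsection{Lifting translations of the residual space}

For nonzero $u\in\calR_p$, define a continuous function on $\calR_p$ by
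\begin{equation}\label{eq:delta}
\delta_u(\lambda)=\min_{I\,:\,u_I\neq0}\frac{|\lambda_I|}{|u_I|}.
\end{equation}
It vanishes exactly on the resonance hyperplanes that do not contain $u$. We
deduce Theorem~\ref{thm:MAIN} from the fact that translation in the direction
$u$ lifts to the stratum until it meets one of these hyperplanes.

\begin{thm}\label{thm:lift}
For every nonzero $u\in\calR_p$, there is a smooth vector field $V$ on
$\calH(\mu)$ with $D\res(V)=u$ and with the following property. The trajectory
of a differential with residues $\lambda$ is defined on every compact interval
$J\ni0$ such that $\delta_u(\lambda+tu)>0$ for all $t\in J$.
\end{thm}

The key step (Proposition~\ref{prop:bounded}) is to lift $u$ to a tangent
vector of Teichm\"uller norm at most $1/\delta_u(\lambda)$. By duality, this
is an inequality for quadratic differentials of the form $\omega\,df$, with
$f$ a meromorphic function. The inequality holds because a level curve of
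$\Rea f$ that encloses the poles indexed by $I$ has flat length at least
$2\pi|\lambda_I|$. This is how the partial sums enter the proof.

\subsection{Relations with other works}

\subsubsection{The isoresidual fibration}
In genus zero with one zero, Gendron and Tahar \cite{GT} showed that $\res$
is a finite covering off the resonance arrangement. The case of two zeros is
studied in \cite{CGPT}. The only earlier proofs of Theorem~\ref{thm:MAIN}
known to us are the two in \cite{CMST}. The first starts from the multi-scale
compactification \cite{BCGGM2}, blows it up to resolve the projectivized
residual map, analyzes the residue conditions on each boundary stratum, and
applies Thom's first isotopy lemma. The second is restricted to genus zero
and builds the fibers out of polyhedra.

Those constructions yield further results that we do not address, on
compactified fibers, on cell decompositions and on $k$-differentials. We use
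no result of \cite{CMST}. Our inputs are period coordinates and the classical
properties of Teichm\"uller space stated in Section~\ref{sec:background}.

\subsubsection{Sources of the method}
Trivializing a submersion by lifting vector fields is Ehresmann's argument.
For non-proper maps, with a complete Finsler metric in place of compactness,
see Earle and Eells \cite{EE}. The idea of controlling motion in a stratum by
relative changes of periods underlies the norm of Avila, Gou\"ezel and Yoccoz
\cite[Section~2.2.2]{AGY}. Lemma~\ref{lem:variation} adapts to forms with
poles a computation of Kahn and Wright \cite[Section~2]{KW}.
Lemma~\ref{lem:length-area} is an instance of the length--area method of
Gr\"otzsch and Ahlfors. Its combination with duality follows the pattern of
Strang's continuous max-flow min-cut theorem \cite{Strang}. What we add is the
estimate of Proposition~\ref{prop:bounded} and its application to the
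residual map.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:background} fixes notation and states the standard
facts that we use.
\item Section~\ref{sec:bounded} lifts variations of the residues with a bound
on the Teichm\"uller norm.
\item Section~\ref{sec:trivial} integrates these lifts and proves
Theorems~\ref{thm:lift} and~\ref{thm:MAIN}.
\end{itemize}

\section{Teichm\"uller space and period coordinates}\label{sec:background}

If $n=0$, then $\mu=(-1,-1)$, the differentials are the nonzero multiples of
$dz/z$, and $\res$ identifies $\calH(\mu)$ with $\calR_2\setminus\{0\}$. Both
theorems are then clear. From now on $n\ge1$, so that $n+p\ge3$.

Fix a closed oriented surface $S$ of genus $g$ with disjoint sets of marked
points $Z=\{z_1,\dots,z_n\}$ and $P=\{w_1,\dots,w_p\}$.

\subsection{The Teichm\"uller metric}

Let $\calT$ be the Teichm\"uller space of $(S,Z\cup P)$, and let $\Gamma$ be
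the mapping class group fixing each marked point. The following facts are
classical; see \cite{Gardiner} and \cite[Chapters~6 and~7]{Hubbard}.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} The space $\calT$ is a complex manifold which classifies
holomorphic families of marked surfaces, and $\Gamma$ acts on it properly
discontinuously.
\item\label{T2} The cotangent space at $X$ is the space $Q(X)$ of meromorphic
quadratic differentials whose poles are simple and lie in $Z\cup P$. A path
given by Beltrami coefficients $t\nu+O(t^2)$ has initial velocity
$q\mapsto\int_X\nu q$, the integral being taken with respect to $dx\,dy$ in
local coordinates.
\item\label{T3} The \emph{Teichm\"uller norm} $\|\cdot\|$ on $T_X\calT$ is
dual to the norm $\|q\|_1=\int_X|q|$. It is continuous on $T\calT$ and
$\Gamma$-invariant. It induces the Teichm\"uller distance, whose closed balls
are compact.
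\end{enumerate}

\subsection{The marked stratum}\label{sub:marked}

The spaces $H^0(X,K_X(\sum b_jw_j))$ have dimension $g-1+\sum b_j$ and form a
holomorphic vector bundle $\tau\colon\calE\to\calT$. The residues depend
continuously on the point of $\calE$. The forms vanishing to order at least
$a_i$ at each $z_i$ form a closed cone in $\calE$. Let $\tH$ be the complement
of the zero section in this cone. Since $\deg K_X=2g-2$, each form in $\tH$
has divisor exactly $\sum a_iz_i-\sum b_jw_j$. Thus $\calH(\mu)=\tH/\Gamma$,
and
\begin{equation}\label{eq:closed}
\text{$\tH$ is closed in the complement of the zero section of $\calE$.}
\end{equation}
Smooth objects on the orbifold $\calH(\mu)$ are $\Gamma$-invariant smooth
objects on $\tH$. We keep the notation $\tau$ and $\res$ for the maps from
$\tH$ to $\calT$ and to $\calR_p$.

Put $H=H^1(S\setminus P,Z;\C)$. The theorem on period coordinates says that
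$\tH$ is a complex manifold and that the $\Gamma$-equivariant map
\[
\per\colon\tH\to H,\qquad (X,\omega)\mapsto[\omega]
\]
is a local biholomorphism \cite[Theorem~2.1 and Corollary~2.3]{BCGGM}. (A zero
of order $0$ contributes its position in a flat chart as a coordinate.) We use
$\per$ to identify every tangent space of $\tH$ with $H$.

Let $r\colon H\to\calR_p$ evaluate a class on small positive loops around the
poles and divide by $2\pi\ii$. This map is linear, surjective and
$\Gamma$-invariant, and $\res=r\circ\per$. Hence $\res$ is a submersion with
derivative $r$.

\section{Lifts of bounded Teichm\"uller norm}\label{sec:bounded}

In this section we fix $x=(X,\omega)\in\tH$ and a nonzero $u\in\calR_p$. We
write $\lambda=\res(x)$ and $X^*=X\setminus(Z\cup P)$.

\subsection{Deformations by closed forms}

\begin{defn}[Admissible form]
A smooth closed complex one-form $\eta$ on $X\setminus P$ is
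\emph{admissible} if it vanishes near $Z$ and, near each $w_j$, is meromorphic
with at most a simple pole.
\end{defn}

Such a form has a class $[\eta]\in H$, and $r[\eta]$ is its tuple of residues.
There is an admissible form with $r[\eta]=u$. Indeed, take a differential of
the third kind with residues $u$, and subtract the differential of a smooth
function that is supported in small discs around $Z$ and is a primitive of
this differential near $Z$.

\begin{lem}\label{lem:variation}
If $\eta$ is admissible and $q\in Q(X)$, then
\[
\langle D\tau_x[\eta],q\rangle=\frac{\ii}{2}\int_X\frac q\omega\wedge\eta .
\]
\end{lem}

\begin{proof}
Near $Z\cup P$, the quotient $\eta/\omega$ is a holomorphic function. Hence
$\eta^{1,0}/\omega$ and $\nu=\eta^{0,1}/\omega$ are bounded, and $\nu$
vanishes near $Z\cup P$. For small $t\in\C$, the local primitives of the
closed form $\omega_t=\omega+t\eta$ are therefore orientation-preserving
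charts on $X^*$. They define a complex structure $X_t$ with Beltrami
coefficient
\[
\frac{t\nu}{1+t\eta^{1,0}/\omega}=t\nu+O(t^2).
\]
On a fixed neighborhood of $Z\cup P$, this structure is that of $X$, and
$\omega_t/\omega$ is holomorphic and nowhere zero. So $\omega_t$ is a
meromorphic form on $X_t$ with the same divisor as $\omega$.

The charts $(t,\int\omega_t)$ over $X^*$ and $(t,z)$ near $Z\cup P$, where $z$
is a local coordinate of $X$, are holomorphically compatible. Thus
$t\mapsto(X_t,\omega_t)$ is a holomorphic disc in $\tH$. Its periods are
$[\omega]+t[\eta]$, so its initial velocity is $[\eta]$. By \ref{T2},
$\langle D\tau_x[\eta],q\rangle=\int_X\nu q$. This is the stated formula,
because $dx\wedge dy=\frac{\ii}{2}\,dz\wedge d\bar z$.
\end{proof}

\subsection{A length--area inequality}

\begin{lem}\label{lem:length-area}
If $f$ is a meromorphic function on $X$ with no pole in $P$, then
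\[
\pi\,\delta_u(\lambda)\,\Bigl|\sum_{j=1}^p u_jf(w_j)\Bigr|
\le\int_X|\omega\,df| .
\]
\end{lem}

\begin{proof}
As $\sum u_j=0$, we may assume that $f$ is nonconstant. For $s\in\R$, put
$I(s)=\{j\mid\Rea f(w_j)>s\}$. Using $\sum u_j=0$ again, we have
\begin{equation}\label{eq:layers}
\sum_j u_j\Rea f(w_j)=\int_\R u_{I(s)}\,ds .
\end{equation}
The region $\{\Rea f>s\}$ is the preimage under $f$ of a round disc in
$\mathbb{CP}^1$. Its boundary $C_s$ is a piecewise smooth cycle, which avoids
$P$ for all but finitely many $s$. For these values of $s$, the residue
theorem and \eqref{eq:delta} give
\begin{equation}\label{eq:length}
2\pi\,\delta_u(\lambda)\,|u_{I(s)}|\le2\pi|\lambda_{I(s)}|
=\Bigl|\int_{C_s}\omega\Bigr|\le\int_{C_s}|\omega| .
\end{equation}
Away from finitely many points, $f=s+\ii y$ is a local coordinate. If
$\omega=\phi\,df$, then $|\omega|=|\phi|\,|dy|$ along $C_s$, and
$|\omega\,df|=|\phi|\,ds\,dy$. So the right-hand side of \eqref{eq:length}
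integrates over $s$ to $\int_X|\omega\,df|$. With \eqref{eq:layers}, we obtain
\[
2\pi\,\delta_u(\lambda)\,\Bigl|\sum_j u_j\Rea f(w_j)\Bigr|
\le\int_X|\omega\,df| .
\]
Replacing $f$ by $-\ii f$ gives the same bound for $\Ima f$. Adding the two
bounds proves the lemma.
\end{proof}

\subsection{The bounded lift}

\begin{prop}\label{prop:bounded}
There is $v\in H$ such that $r(v)=u$ and
$\delta_u(\lambda)\,\|D\tau_xv\|\le1$.
\end{prop}

\begin{proof}
Choose an admissible form $\eta$ with residues $u$, and put
$\xi=D\tau_x[\eta]$. Closed forms $\theta$ with compact support in $X^*$ are
admissible and satisfy $r[\theta]=0$. The vectors $D\tau_x[\theta]$ form a
subspace $W\subset T_X\calT$. By the Hahn--Banach theorem in finite dimension,
\[
\min_{\xi'\in W}\|\xi+\xi'\|
=\max\bigl\{|\langle\xi,q\rangle|\;\big|\;q\in W^\perp,\ \|q\|_1\le1\bigr\}.
\]
It therefore suffices to prove that
$\delta_u(\lambda)|\langle\xi,q\rangle|\le\|q\|_1$ for all $q\in W^\perp$.
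We can then take $v=[\eta+\theta]$ for a minimizing $\theta$.

Let $q\in W^\perp$. By Lemma~\ref{lem:variation}, the holomorphic form
$q/\omega$ on $X^*$ pairs to zero with every compactly supported closed form.
By Poincar\'e duality it is exact, say $q/\omega=df$ on $X^*$. Since
$q/\omega$ is meromorphic on $X$, so is $f$. The order of $q/\omega$ at $w_j$
is at least $b_j-1\ge0$, so $f$ has no pole in $P$.

The form $f\eta$ is smooth on $X\setminus P$, because $\eta$ vanishes near
$Z$. Near $w_j$ it is meromorphic with residue $u_jf(w_j)$. Applying Stokes'
theorem outside small discs around $P$, we get
\[
\langle\xi,q\rangle=\frac{\ii}{2}\int_{X\setminus P}d(f\eta)
=\frac{\ii}{2}\,(-2\pi\ii)\sum_ju_jf(w_j)=\pi\sum_ju_jf(w_j).
\]
As $q=\omega\,df$, the required inequality is Lemma~\ref{lem:length-area}.
\end{proof}

\section{Local triviality of the residual map}\label{sec:trivial}

\subsection{A scale-invariant vector field}

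Fix a nonzero $u\in\calR_p$. For $x=(X,\omega)\in\tH$ and $c>0$, write
$cx=(X,c\omega)$. We regard a vector field on $\tH$ as a map to $H$.

\begin{lem}\label{lem:field}
There is a smooth $\Gamma$-equivariant map $V\colon\tH\to H$ such that, for
all $x\in\tH$ and $c>0$,
\[
r(V(x))=u,\qquad
\delta_u(\res x)\,\|D\tau_xV(x)\|<2,\qquad
V(cx)=V(x).
\]
\end{lem}

\begin{proof}
The function $N(x,v)=\delta_u(\res x)\|D\tau_xv\|$ on $\tH\times H$ is
continuous, $\Gamma$-invariant and convex in $v$. Scaling by $c$ multiplies
periods by $c$ and does not change $\tau$. Hence
$D\tau_{cx}v=c^{-1}D\tau_xv$, while $\delta_u(\res(cx))=c\,\delta_u(\res x)$.
It follows that $N(cx,v)=N(x,v)$.

By Proposition~\ref{prop:bounded}, every point of the manifold $\tH/\R_{>0}$
has a neighborhood on which some constant $v\in r^{-1}(u)$ satisfies
$N(\cdot,v)<2$. The conditions $r(v)=u$ and $N(x,v)<2$ are convex in $v$. A
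partition of unity on $\tH/\R_{>0}$ thus gives a smooth map $V_0$ with the
three displayed properties.

By \ref{T1}, there is a smooth function $\chi\ge0$ on $\calT$ whose
$\Gamma$-translates form a locally finite partition of unity. The convex
combination
\[
V(x)=\sum_{\gamma\in\Gamma}\chi(\gamma\,\tau(x))\;\gamma^{-1}V_0(\gamma x)
\]
keeps the three properties and is equivariant.
\end{proof}

\subsection{Existence of trajectories}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take $V$ as in Lemma~\ref{lem:field}. Let $x(t)$ be a maximal trajectory in
$\tH$ with $\res x(0)=\lambda$, so that $\res x(t)=\lambda+tu$. Suppose that
its forward interval of definition is $[0,T)$ with $T\in J$. We show that
$x(t)$ accumulates in $\tH$ as $t\to T$, which is impossible for a maximal
trajectory. Negative times are treated in the same way.

\emph{The surface does not degenerate.} On $[0,T]$, the function
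$\delta_u(\lambda+tu)$ has a positive minimum $\delta$. The path $\tau(x(t))$
has Teichm\"uller speed less than $2/\delta$. By \ref{T3}, it stays in a
compact set $K\subset\calT$.

\emph{The differential stays bounded.} Let $\rho$ be the norm of a smooth
Hermitian metric on $\calE$. From $\rho(cx)=c\rho(x)$ and $V(cx)=V(x)$, we see
that the function $x\mapsto D\rho_x(V(x))$ is invariant under scaling. By
\eqref{eq:closed}, the set $\{x\in\tH\mid\tau(x)\in K,\ \rho(x)=1\}$ is
compact. So this function is bounded on the whole of $\tH\cap\tau^{-1}(K)$.
Hence $\rho(x(t))$ has bounded derivative, and is bounded on $[0,T)$.

Consequently $x(t_k)$ converges in $\calE$ for some sequence $t_k\to T$. The
limit has residues $\lambda+Tu$, and this tuple is nonzero because
$\delta_u(\lambda+Tu)>0$. The limit is therefore a nonzero form, and it
belongs to $\tH$ by \eqref{eq:closed}.
\end{proof}

\begin{rmk}
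The second step cannot be omitted. A differential can tend to infinity with
bounded residues while its ray converges to that of a residueless
differential. The residueless differentials are also the reason for the
blowup in \cite[Section~3]{CMST}. Here they are handled by the condition
$V(cx)=V(x)$.
\end{rmk}

\subsection{The trivialization}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Fix $\lambda^0\in B$. The flat $B$ is an open subset of the linear space
\[
L=\{u\in\calR_p\mid u_I=0\text{ whenever }\lambda^0_I=0\}.
\]
If $u\in L$ and $u_I\ne0$, then $\lambda_I\neq0$ for every $\lambda\in B$.
Hence $\delta_u>0$ on $B$ for every nonzero $u\in L$.

Choose a real basis $u^1,\dots,u^m$ of $L$ and $\varepsilon>0$ such that the
cube
\[
U=\Bigl\{\lambda^0+\sum_k t_ku^k\;\Big|\;|t_k|<\varepsilon\Bigr\}
\]
lies in $B$. Let $\varphi^k_t$ be the flow on $\tH$ given by
Theorem~\ref{thm:lift} for $u^k$. It commutes with $\Gamma$, translates the
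residues by $tu^k$, and is defined as long as the residues remain in $U$.
Taking preimages in $\tH$, we may therefore define a smooth map
\[
U\times\res^{-1}(\lambda^0)\to\res^{-1}(U),\qquad
\Bigl(\lambda^0+\sum_k t_ku^k,\;x\Bigr)\mapsto
\varphi^m_{t_m}\circ\dots\circ\varphi^1_{t_1}(x).
\]
It commutes with the projections to $U$. Its inverse sends a point $y$ with
$\res(y)=\lambda^0+\sum_k t_ku^k$ to
$\bigl(\res(y),\,\varphi^1_{-t_1}\circ\dots\circ\varphi^m_{-t_m}(y)\bigr)$,
and is also smooth. Both maps are $\Gamma$-equivariant. Passing to the
quotient by $\Gamma$ trivializes the residual map of $\calH(\mu)$ over $U$,
both as a map of orbifolds and on the underlying topological spaces.
\end{proof}

\end{document}
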